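\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A short proof of the critical volume estimates\\
for hierarchical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
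\maketitle

\begin{abstract}
Hutchcroft proved that, in critical long-range percolation on the
$d$-dimensional hierarchical lattice with kernel $\|x-y\|^{-d-\alpha}$, the
probability that the cluster of the origin has at least $k$ vertices is of
order $k^{-(d-\alpha)/(d+\alpha)}$, $k^{-1/2}(\log k)^{1/4}$ or $k^{-1/2}$
according as $d<3\alpha$, $d=3\alpha$ or $d>3\alpha$. We give a short proof of
this theorem and of the accompanying estimates on all moments. One differential
inequality turns moments into tails in all three regimes, and marginal
triviality at $d=3\alpha$ is obtained by adding a single edge to a Poisson
process. The only correlation inequalities used are those of Harris and van den
Berg--Kesten. We also correct two explicit constants in the moment asymptotics.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume of a critical percolation cluster is expected to have a power-law
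tail. The exponent should vary with the dimension below an \emph{upper critical
dimension} and be constant above it, with a logarithmic factor appearing at the
threshold. For nearest-neighbour percolation on $\Z^d$ much of this picture is
conjectural; see \cite[Chapters 9 and 10]{Gri} for background. Hierarchical
models, which go back to Dyson \cite{Dyson}, keep all three regimes while making
the passage from one scale to the next exact.

The phase transition of hierarchical percolation was studied by Koval, Meester
and Trapman \cite{KMT} and by Dawson and Gorostiza \cite{DG}. Hutchcroft found
the order of its critical two-point function in \cite{Htwo}, and then determined
the critical cluster volumes in all three regimes in \cite{Hvol}. He later
developed a parallel theory for long-range percolation on $\Z^d$
\cite{LRP1,LRP2,LRP3}, where the geometry creates further difficulties.

The proof in \cite{Hvol} is long. It is organized around the size of the largest
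cluster in a block, which is controlled by the universal tightness theorem of
\cite{Hpow} and an $\ell^p$ extension of it. Its volume tail is obtained from a
ghost field argument, with a different input at and below the critical
dimension, and from the triangle condition above it. The critical dimension also
calls for estimates on the second largest cluster (through Reimer's inequality),
the OSSS inequality, and a comparison theorem of Shao for negatively associated
variables. In this paper we prove the same theorems with none of these
ingredients.

\subsection{The model}

Fix integers $d\geq1$ and $L\geq2$ and a real number $0<\alpha<d$. The
\textbf{hierarchical lattice} is the group $\bigoplus_{i\geq1}(\Z/L\Z)^d$. For
$x\neq0$ we set $\|x\|=L^h$, where $h$ is the index of the last non-zero
coordinate of $x$. The points supported on the first $n$ coordinates form a
subgroup $\Lambda_n$ of size $L^{dn}$, whose cosets are the \textbf{$n$-blocks}.

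Let $\beta>0$. Independently for each $n\geq1$ and each pair of distinct points
in a common $n$-block, join the pair by an \textbf{edge of scale $n$} with
probability $1-\exp(-\beta L^{-(d+\alpha)n})$. Then $x$ and $y$ are adjacent
with probability $1-e^{-\beta J(x-y)}$, where
\[
J(x)=\frac{L^{d+\alpha}}{L^{d+\alpha}-1}\,\|x\|^{-d-\alpha}
\]
is summable over $x\neq 0$. (The kernel $\|x\|^{-d-\alpha}$ gives the same model
with $\beta$ rescaled.) Let $K$ be the cluster of the origin, and let $K_n$ be
its cluster when only edges of scale at most $n$ are used. The threshold
$\beta_c$ for the existence of an infinite cluster is positive and finite
\cite{KMT,DG}. We take $\beta=\beta_c$ unless a subscript says otherwise.

Like \cite{Hvol}, we start from the estimate
$\P(0\conn x)\asymp\|x\|^{-d+\alpha}$ for $x\neq0$ of
\cite[Corollary 1.2]{Htwo}. We need only two of its consequences:
\begin{equation}\label{eq:input}
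\E|K|=\infty\qquad\text{and}\qquad \E|K_n|\preceq L^{\alpha n}.
\end{equation}
Section~\ref{sec:closing} explains how to get these from the sharpness of the
phase transition instead. We also use two classical inequalities for independent
edges on a finite graph \cite[Chapter 2]{Gri}. Harris's inequality says that
increasing random variables are positively correlated. The BK inequality says
that $\P(E\circ F)\leq\P(E)\P(F)$ for increasing events, where $E\circ F$ is the
event that $E$ and $F$ are witnessed by disjoint sets of open edges.

\medskip\noindent\textbf{Asymptotic notation.}
The constants implicit in $\preceq$, $\succeq$, $\asymp$ and $O(\cdot)$ may
depend on $d,L,\alpha$ and on the orders of the moments involved. Further
dependence is shown by a subscript. Error terms may have either sign, and
$f\sim h$ means $f/h\to1$.

\subsection{Results}

The following two theorems are the main results of \cite[Section 1.2]{Hvol},
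subject to Remark~\ref{rem:constants}.

\begin{theorem}[Volume tail]\label{thm:tail}
For every $k\geq2$,
\[
\P(|K|\geq k)\asymp
\begin{cases}
k^{-(d-\alpha)/(d+\alpha)} & d<3\alpha,\\
k^{-1/2}(\log k)^{1/4} & d=3\alpha,\\
k^{-1/2} & d>3\alpha.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Moments]\label{thm:moments}
Put $\lambda=(L^\alpha-1)/\beta_c$ and $(-1)!!=1$. The following hold for every
integer $p\geq1$.
\begin{enumerate}
\item If $d<3\alpha$ then
$\E|K_n|^p\asymp L^{(\alpha+(p-1)\frac{d+\alpha}2)n}$.
\item If $d>3\alpha$ then, with a constant $\zeta=\zeta(d,L,\alpha)>0$,
\[
\E|K_n|^p\sim(2p-3)!!\,\lambda\,\zeta^{p-1}L^{(2p-1)\alpha n}
\qquad\text{as }n\to\infty.
\]
\item If $d=3\alpha$ then, with $\zeta=\frac12\sqrt{\lambda/(1-L^{-d})}$,
\[
\E|K_n|^p\sim(2p-3)!!\,\lambda\,\zeta^{p-1}n^{-(p-1)/2}L^{(2p-1)\alpha n}
\qquad\text{as }n\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:constants}
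The arXiv version of \cite{Hvol} has $L^{-\alpha}\lambda$ in place of the
prefactor $\lambda$, and a different value of $\zeta$ when $d=3\alpha$. The
smaller prefactor is ruled out by the bound $\E|K_n|\geq\lambda L^{\alpha n}$,
which is \eqref{eq:chi} below and also appears in \cite[Section 4.1]{Hvol}. The
constants printed there refer to the start of scale $n$ rather than its end. In
addition, \cite[Section 6.2]{Hvol} has a slip in the integral used for the error
term $\mathcal H_{n,t}$ and a sign error in the constant $A_1$. With these
points corrected, that calculation gives our values. No exponent is affected.
\end{remark}

\subsection{Organization and proof overview}

We add the edges in continuous time $t$, with the clock chosen so that the mean
cluster size is of order $e^t$. The proof follows two numbers: the size-biased
mean cluster size $\xi$, and the rate $g$ at which two clusters of size $\xi$
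merge.

\begin{enumerate}
\item Section~\ref{sec:ode} derives differential equations for the moments. They
are the mean-field equations up to a relative error $O(g^{1/3})$.
\item Section~\ref{sec:tail} shows, in every dimension, that
$\P(|K|\geq\xi/2)\asymp e^t/\xi$ under a third moment condition. A heavier tail
would let the clusters of size $\xi$ absorb smaller ones too quickly.
\item Sections~\ref{sec:low} and \ref{sec:hydro} read off $\xi$ from the
equations when $d<3\alpha$, where $g\asymp1$, and when $d>3\alpha$, where $g$
decays exponentially.
\item Section~\ref{sec:crit} treats $d=3\alpha$. The result of
Section~\ref{sec:tail} and the Mecke formula give $g\to0$, and two covariances
then give the logarithm.
\end{enumerate}

\noindent\textbf{Relation to earlier work.}
The framework is Hutchcroft's \cite{Hvol}. From there we take the multiplicative
coalescent, Lemma~\ref{lem:pairs}, the use of truncated means, the hydrodynamic
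condition, the plan of proving it by showing that two nearby large clusters
rarely stay apart, and the second-order expansion with the covariances of
Lemma~\ref{lem:cov}. A continuous scale parameter, and the resulting way of
solving the moment equations, appear in \cite{LRP1}. Lemma~\ref{lem:growth} is
an inequality of Simon--Lieb type; its averaged form \eqref{eq:trunc} is the
integral of a differential inequality in \cite[Section 5.3]{Hvol}.
Lemma~\ref{lem:holder} uses the tree-splitting idea of \cite{Hpow}, and related
inequalities are in \cite{Gla,LRP2}. Lemma~\ref{lem:pivotal} is, up to a
constant, the second-order term in the external field of an inequality of
Aizenman and Barsky \cite{AB}. We prove all of these statements below. The
savings come chiefly from Proposition~\ref{prop:tail}, from
Lemma~\ref{lem:mecke}, and from the direct proof of Lemma~\ref{lem:fourth},
which we have not found elsewhere.

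\section{The multiplicative coalescent in logarithmic time}\label{sec:ode}

Put $\kappa=d/\alpha$ and define $t_n$ by $e^{t_n}=\lambda L^{\alpha n}$. For
$t\geq t_0$ let
\[
n(t)=\min\{n\geq0:t\leq t_n\},\qquad \Lambda=\Lambda_{n(t)},\qquad
N=|\Lambda|\asymp e^{\kappa t},\qquad w=\frac{e^{-t}}N\asymp e^{-(1+\kappa)t}.
\]
We write $w_t$, and so on, when the time needs to be shown. Note that $w$ is
decreasing. Start with no edges at time $t_0$. At time $t$, let each pair of
distinct points in a common $n(t)$-block receive edges at rate $w_t$, according
to independent Poisson processes. Let $\cK_t(x)$ be the cluster of $x$ at time
$t$, and put $\cK_t=\cK_t(0)$. Since
$\int_{t_{n-1}}^{t_n}w_t\,dt=\beta_cL^{-(d+\alpha)n}$, we may identify
$\cK_{t_n}$ with $K_n$ and $\cK_\infty$ with $K$. The expected number of edges
that reach a given vertex after time $s$ is at most
$\int_s^\infty wN\,dt=e^{-s}$.

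At time $t$ no edge leaves $\Lambda$, and the graph in $\Lambda$ is a
translation-invariant percolation with independent edges. Sums over $A$ and $B$
will run over its clusters, and sums over $A\neq B$ are over ordered pairs.
Define
\[
S_p=\sum_A|A|^p,\qquad \mu_p=\E|\cK_t|^p=\frac{\E S_{p+1}}N,\qquad
\chi=\mu_1,\qquad \xi=\frac{\mu_2}{\mu_1},\qquad g=w\xi^2.
\]
Between consecutive times $t_n$, two clusters $A$ and $B$ merge at rate
$w|A||B|$. This is Aldous's multiplicative coalescent \cite{Ald}, and for any
function $F$ we have
\begin{equation}\label{eq:gen}
\frac d{dt}\E\sum_AF(|A|)
=\frac w2\,\E\sum_{A\neq B}|A||B|\bigl[F(|A|+|B|)-F(|A|)-F(|B|)\bigr].
\end{equation}
All statements about derivatives are for $t\notin\{t_0,t_1,\dots\}$. Expectations
of functions of $\cK_t$ are continuous at these times too, so differential
inequalities for them can be integrated across scales.

\subsection{Three inequalities}

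Suppose we condition on $\cK_t(x)=A$ and on the arrival times up to $t$ of all
edges that touch $A$. The edges not touching $A$ keep their original law, so the
graph off $A$ is stochastically dominated by the unconditioned graph. We call
this the \textbf{removal principle}.

\begin{lemma}\label{lem:pairs}
If $f$ and $h$ are non-negative and non-decreasing then
\[
0\leq N^2\,\E f(|\cK_t|)\,\E h(|\cK_t|)-\E\sum_{A\neq B}|A|f(|A|)\,|B|h(|B|)
\leq N\,\E\bigl[|\cK_t|f(|\cK_t|)h(|\cK_t|)\bigr].
\]
In particular $\Var S_p\leq\E S_{2p}$.
\end{lemma}

\begin{proof}
The sum over $A\neq B$ equals
$\sum_{x,y\in\Lambda}f(|\cK_t(x)|)h(|\cK_t(y)|)\one(x\nconn y)$, so the first
inequality follows from the removal principle. Adding the terms $A=B$, whose
expectation is the right-hand side, turns the sum into a product of two
increasing random variables. The second inequality is then Harris's. For the
last claim use the first inequality with $f(a)=h(a)=a^{p-1}$.
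\end{proof}

\begin{lemma}\label{lem:growth}
If $t_0\leq s\leq t\leq\infty$ and $0<k\leq\infty$, with $t$ or $k$ finite, then
\[
\E\bigl[|\cK_t|\wedge k\bigm|\cK_s\bigr]
\leq(|\cK_s|\wedge k)\bigl(1+e^{-s}\,\E[|\cK_t|\wedge k]\bigr).
\]
\end{lemma}

\begin{proof}
Condition on $\cK_s=A$. We may assume that $|A|<k$. Each vertex of
$\cK_t\setminus A$ is connected off $A$ to the outer endpoint of an edge that
leaves $A$ and arrives after time $s$. The expected number of such edges is at
most $e^{-s}|A|$. They are independent of the graph off $A$, in which the size
of the cluster of any given vertex is stochastically at most $|\cK_t|$. The
claim follows because $a\mapsto a\wedge k$ is increasing and subadditive.
\end{proof}

Write $T(k)=\E[|K|\wedge k]$. Taking $t=\infty$, averaging and rearranging, we
get
\begin{equation}\label{eq:trunc}
\frac1{\E[|\cK_s|\wedge k]}\leq e^{-s}+\frac1{T(k)}.
\end{equation}
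Let $k\to\infty$. The two parts of \eqref{eq:input} then give the two parts of
\begin{equation}\label{eq:chi}
e^t\leq\chi\preceq e^t.
\end{equation}

The third inequality is a reverse H\"older inequality for
$M_p=(\E S_p)^{1/p}$.

\begin{lemma}\label{lem:holder}
$M_q\preceq M_p$ for all integers $q\geq p\geq1$, with constants that depend
only on $p$ and $q$.
\end{lemma}

\begin{proof}
A tree with $a$ vertices contains two edge-disjoint subtrees with at least $a/3$
vertices each. To see this, root the tree and take a deepest vertex $u$ with at
least $a/3$ descendants, itself included. Starting from $\{u\}$, attach the
subtrees below its children one at a time until there are at least $a/3$
vertices. The result is $\{u\}$ or has fewer than $2a/3$ vertices, so $u$ and
the remaining edges form the second subtree.

For $\mathbf x\in\Lambda^p$ let $E_{\mathbf x}$ be the event that all
coordinates of $\mathbf x$ are in one cluster, so that
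$\sum_{\mathbf x}\P(E_{\mathbf x})=\E S_p$. By splitting a spanning tree, we see
that each cluster $A$ contains at least $(|A|/3)^{2p}$ pairs
$(\mathbf x,\mathbf y)$ for which $E_{\mathbf x}\circ E_{\mathbf y}$ holds. The
BK inequality gives $3^{-2p}\E S_{2p}\leq(\E S_p)^2$, that is,
$M_{2p}\leq3M_p$. H\"older's inequality extends this to $M_q\leq3M_p$ for
$p\leq q\leq2p$, and we iterate.
\end{proof}

\subsection{The moment equations}

We have $M_2^2=N\chi\asymp1/w$ and $\xi=M_3^3/M_2^2$, so
\begin{equation}\label{eq:gbounded}
g\asymp(M_3/M_2)^6\preceq1.
\end{equation}
Lemma~\ref{lem:holder} also gives $M_{p+3}^{p+3}\preceq M_{p+1}^{p+1}M_3^2$ for
$p\geq1$, and hence $w\mu_{p+2}\preceq g^{1/3}\mu_p$. In particular
\begin{equation}\label{eq:third}
\mu_3\preceq\chi/w=\chi\xi^2/g.
\end{equation}
Now take $F(a)=a^{p+1}$ in \eqref{eq:gen}, expand, and apply
Lemma~\ref{lem:pairs} to each term. After division by $N$ the error is
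$O(w\mu_{p+2})$. Therefore, for every $p\geq1$,
\begin{equation}\label{eq:ode}
\mu_p'=\frac{e^{-t}}2\sum_{j=1}^p\binom{p+1}j\mu_j\mu_{p+1-j}+O(g^{1/3}\mu_p).
\end{equation}
The first two cases are
\begin{equation}\label{eq:ode12}
(\log\chi)'=e^{-t}\chi+O(g^{1/3}),\qquad
(\log\mu_2)'=3e^{-t}\chi+O(g^{1/3}).
\end{equation}

\section{The tail of the volume}\label{sec:tail}

The next proposition makes no reference to the dimension, and its hypothesis
concerns a single time. The second feature will matter in
Section~\ref{sec:marginal}.

\begin{prop}\label{prop:tail}
If $\mu_3\leq R\chi\xi^2$ at time $s$, then
\[
T(\xi_s)\preceq_Re^s\qquad\text{and}\qquad
\P(|K|\geq\xi_s/2)\asymp_Re^s/\xi_s.
\]
\end{prop}

\begin{proof}
At time $s$, the event $\{|\cK_s|<\xi/2\}$ contributes at most $\chi\xi/2$ to
$\mu_2=\chi\xi$. H\"older's inequality gives
$\chi\xi/2\leq\mu_3^{2/3}\,\P(|\cK_s|\geq\xi/2)^{1/3}$, whence
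\begin{equation}\label{eq:lower}
\P(|\cK_s|\geq\xi_s/2)\geq\frac{e^s}{8R^2\xi_s}.
\end{equation}
This is the lower bound on the tail. The upper bound will follow from the bound
on $T(\xi_s)$ by Markov's inequality.

Let $k=\eps\xi_s$, with $0<\eps\leq1/4$ to be chosen, and consider
\[
\psi_t=e^{-t}\,\E(|\cK_t|-k)_+\qquad(t\geq s).
\]
By \eqref{eq:chi} we have $\psi_t\preceq1$, and by \eqref{eq:lower} we have
$\psi_s\geq c:=1/(32R^2)$. We show that $\psi$ grows exponentially for as long
as $e^t\leq T(k)/2$.

The function $F(a)=a(a-k)_+$ satisfies
\[
F(a+b)-F(a)-F(b)\geq2(a\wedge k)(b-k)_++2(b\wedge k)(a-k)_+.
\]
Indeed, the right side vanishes if $a,b\leq k$. The inequality reads
$a(a+2b-k)\geq2a(b-k)$ if $a\leq k<b$, and it reduces to $(a-k)(b-k)+k^2\geq0$
if $a,b>k$. So \eqref{eq:gen} and Lemma~\ref{lem:pairs}, applied to $a\wedge k$
and $(a-k)_+$, give
\begin{equation}\label{eq:psi}
\psi_t'\geq\bigl(2e^{-t}\,\E[|\cK_t|\wedge k]-1\bigr)\psi_t-2e^{-t}wk\mu_2.
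\end{equation}
By \eqref{eq:chi}, \eqref{eq:gbounded} and the monotonicity of $w$,
\[
e^{-t}wk\mu_2\preceq kw_t\xi_t=k\sqrt{w_tg_t}\preceq k\sqrt{w_s}
=\eps\sqrt{g_s}\preceq\eps.
\]
Choose $\eps=\eps(R)$ so that the last term of \eqref{eq:psi} has absolute value
at most $c/6$. If $e^t\leq T(k)/2$, then \eqref{eq:trunc} gives
$e^{-t}\E[|\cK_t|\wedge k]\geq2/3$, so that
$\psi_t'\geq\frac13(\psi_t-c/2)$. It follows that
\[
\psi_t\geq\tfrac c2e^{(t-s)/3}\qquad\text{whenever }e^s\leq e^t\leq T(k)/2.
\]
Since $\psi$ is bounded, $T(k)\preceq_Re^s$. Finally,
$T(\xi_s)\leq T(k)/\eps$.
\end{proof}

The function $\xi_t$ is continuous, equals $1$ at $t_0$, and satisfies
$\xi\geq\chi\geq e^t$. Hence every $k\geq1$ is of the form $\xi_t/2$. We
conclude that
\begin{equation}\label{eq:recipe}
\text{if $\mu_3\preceq\chi\xi^2$ at all times, then}\quad
\P(|K|\geq k)\asymp e^t/k\quad\text{whenever }k=\xi_t/2.
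\end{equation}
Both theorems are thus reduced to estimates on moments.

\section{Low dimensions}\label{sec:low}

\begin{proof}[Proof of Theorems~\ref{thm:tail} and \ref{thm:moments} when $d<3\alpha$]
The continuous function $\gamma=e^{-(3+\kappa)t}\mu_2^2$ is comparable to
$g=w\mu_2^2/\chi^2$. By \eqref{eq:ode12} and \eqref{eq:chi},
\[
(\log\gamma)'\geq3-\kappa-C\gamma^{1/3}
\]
for a constant $C$. As $\kappa<3$, the function $\gamma$ increases whenever it
is below a certain positive level. It is therefore bounded away from zero, and
\eqref{eq:gbounded} gives $g\asymp1$. In other words,
\[
\xi\asymp w^{-1/2}\asymp M_2\asymp e^{(1+\kappa)t/2}.
\]
Jensen's inequality for the size-biased law and Lemma~\ref{lem:holder} now give
\[
\chi\xi^{p-1}\leq\mu_p=M_{p+1}^{p+1}/N\preceq M_2^{p+1}/N\asymp\chi\xi^{p-1}.
\]
At $t=t_n$ this is the moment estimate. By \eqref{eq:recipe},
$\P(|K|\geq k)\asymp k^{2/(1+\kappa)-1}=k^{-(d-\alpha)/(d+\alpha)}$.
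\end{proof}

\section{The hydrodynamic condition and high dimensions}\label{sec:hydro}

Borrowing the name of the corresponding condition in \cite{Hvol}, we say that
the \textbf{hydrodynamic condition} holds if $g\to0$ as $t\to\infty$. We shall
use the following calculus fact, for continuous and piecewise smooth $f$ and
constants $a>0$ and $b$:
\begin{equation}\label{eq:calc}
\text{if}\quad f'=-(a+o(1))f+b+o(1),\quad\text{then}\quad f\to b/a.
\end{equation}
It holds because, for each $\eps>0$ and all large $t$, the function $f$ moves
towards $b/a$ at a speed bounded below whenever $|f-b/a|\geq\eps$.

\begin{prop}\label{prop:hydro}
Suppose that $g\to0$, and let $\delta_t=\sup_{s\geq t}g_s^{1/3}$. Then
\[
e^{-t}\chi=1+O(\delta_t),\qquad(\log\chi)'=1+O(\delta_t),\qquad
(\log\xi)'=2+O(\delta_t),
\]
and $\mu_p\sim(2p-3)!!\,\chi\xi^{p-1}$ for every $p\geq1$. In particular,
\eqref{eq:recipe} applies.
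\end{prop}

\begin{proof}
By \eqref{eq:ode12} and \eqref{eq:chi}, $(1/\chi)'=-e^{-t}(1+O(g^{1/3}))$.
Integrating from $t$ to $\infty$ gives the first estimate, and the next two
follow from \eqref{eq:ode12}.

The claim about $\mu_p$ is an identity for $p=1,2$, and we continue by
induction. Put $c_p=(2p-3)!!$. This is the number of rooted binary trees with
$p$ labelled leaves, and splitting at the root gives
$c_{p+1}=\frac12\sum_{j=1}^p\binom{p+1}jc_jc_{p+1-j}$. Thus, for $p\geq3$,
\[
\frac12\sum_{j=2}^{p-1}\binom{p+1}jc_jc_{p+1-j}=c_{p+1}-(p+1)c_p=(p-2)c_p.
\]
By the induction hypothesis, \eqref{eq:ode} becomes
\[
\mu_p'=(p+1+o(1))\mu_p+((p-2)c_p+o(1))\chi\xi^{p-1}.
\]
The logarithmic derivative of $\chi\xi^{p-1}$ tends to $2p-1$. So
$f=\mu_p/(\chi\xi^{p-1})$ satisfies $f'=-(p-2+o(1))f+(p-2)c_p+o(1)$, and
$f\to c_p$ by \eqref{eq:calc}.
\end{proof}

It is convenient to introduce $V=\mu_2/\chi^3$, so that
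\begin{equation}\label{eq:V}
\xi=V\chi^2\qquad\text{and}\qquad g=w\chi^4V^2\asymp e^{(3-\kappa)t}V^2.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:tail} and \ref{thm:moments} when $d>3\alpha$]
If $0$ is connected to $y$ and $z$, then some vertex is joined to $0$, $y$ and
$z$ by three edge-disjoint paths. The BK inequality therefore gives the
tree-graph bound $V\leq1$ of \cite{AN}. As $\kappa>3$, \eqref{eq:V} shows that
$\delta_t$ decays exponentially. By Proposition~\ref{prop:hydro},
$e^{-2t}\xi$ has a positive finite limit, which we write as $\zeta/\lambda^2$.
The moment asymptotics follow on taking $t=t_n$, and \eqref{eq:recipe} gives
$\P(|K|\geq k)\asymp k^{-1/2}$.
\end{proof}

\section{The critical dimension}\label{sec:crit}

In this section $d=3\alpha$, so that $g\asymp V^2$ by \eqref{eq:V}.

\subsection{Marginal triviality}\label{sec:marginal}

\begin{prop}\label{prop:marginal}
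If $d=3\alpha$ then $g\to0$.
\end{prop}

For $x\neq0$ let
\[
Z_t(x)=|\cK_t(0)|\,|\cK_t(x)|\,\one(0\nconn x\text{ at time }t).
\]
The removal principle gives $\E Z_t(x)\leq\chi^2$. The first of our two lemmas
shows that $V\to0$ if this bound is wasteful for each fixed $x$. The second
shows that the two clusters cannot both be large at many times and still stay
apart.

\begin{lemma}\label{lem:pivotal}
$\mu_2\preceq\chi^2+\chi\sum_{x\neq0}J(x)\,\E Z_t(x)$.
\end{lemma}

\begin{proof}
Merge parallel edges at time $t$. The quantity $N\mu_2$ is the expected number
of triples $(o,y,z)\in\Lambda^3$ that lie in one cluster. Those for which
$\{o\conn y\}\circ\{o\conn z\}$ holds contribute at most $N\chi^2$. For any
other triple, Menger's theorem provides an open edge that separates $o$ from
both $y$ and $z$. Take the last such edge on a path from $o$ to $y$, and let the
path cross it from $u$ to $v$. After closing this edge we have, by Menger's
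theorem again,
\[
o\conn u,\qquad u\nconn v,\qquad\{v\conn y\}\circ\{v\conn z\}.
\]
The ratio of the probabilities that the edge is open and closed is at most
$e^{\beta_cJ(u-v)}-1\preceq J(u-v)$. Condition on $\cK_t(u)$, with
$v\notin\cK_t(u)$. The sum over $o$ gives $|\cK_t(u)|$. By the BK inequality off
$\cK_t(u)$ and the removal principle, the sum over $y$ and $z$ gives at most
\[
\E\bigl[|\cK_t(v)|\bigm|\cK_t(u)\bigr]^2
\leq\chi\,\E\bigl[|\cK_t(v)|\bigm|\cK_t(u)\bigr].
\]
So the remaining triples contribute at most a constant times
$\chi\sum_{u\neq v}J(u-v)\,\E Z_t(v-u)$, the sum being over $u,v\in\Lambda$.
Divide by $N$.
\end{proof}

We recall the Mecke formula \cite[Theorem 4.1]{LP}. If $\Pi$ is a Poisson
process with $\sigma$-finite intensity $m$, and $f\geq0$ is measurable, then
$\E\sum_{\pi\in\Pi}f(\pi,\Pi\setminus\{\pi\})=\int\E f(\pi,\Pi)\,m(d\pi)$.

\begin{lemma}\label{lem:mecke}
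Let $0\neq x\in\Lambda_{n(\sigma)}$ and $t\geq\sigma$, and put
$I_t=\int_\sigma^tw_s|\cK_s(0)|\,|\cK_s(x)|\,ds$. Then
\[
\E[Z_t(x)I_t]\leq\chi_t^2.
\]
\end{lemma}

\begin{proof}
Fix $y$ and $z$. Let $E$ be the event that $0\conn y$, $x\conn z$ and
$0\nconn x$ at time $t$. Call an edge with arrival time $s\in[\sigma,t]$
\emph{special} if, in the process with this edge deleted, $E$ holds and the
endpoints of the edge lie in $\cK_s(0)$ and $\cK_s(x)$ respectively. By the
Mecke formula, the expected number of special edges is $\E[\one_EI_t]$.

A special edge arrives at the first moment when $0$ and $x$ are connected, so
almost surely there is at most one. If there is one, then
$\{0\conn y\}\circ\{x\conn z\}$ holds at time $t$. By the BK inequality,
$\E[\one_EI_t]\leq\P(y\in\cK_t(0))\,\P(z\in\cK_t(x))$. Sum over $y$ and $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marginal}]
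Suppose not. Then there are $c>0$ and times $s_i$ with $s_{i+1}\geq s_i+1$ and
$g_{s_i}\geq c$. Implicit constants in this proof may depend on $c$. Put
$k_i=\xi_{s_i}$. By \eqref{eq:third} and Proposition~\ref{prop:tail},
\[
T(k_i)\preceq e^{s_i}.
\]
Fix $x\neq0$. After discarding finitely many times we may assume that
$x\in\Lambda_{n(s_1)}$, and we define $I_t$ with $\sigma=s_1$. Fix also
$\ell\geq1$, put $r_i=s_i+\ell$, and let $D_i$ be the event that $\cK_{r_i}(0)$
or $\cK_{r_i}(x)$ has fewer than $k_i$ vertices.

These events carry little of the mass of $Z_t(x)$. For $t\geq r_i$, the removal
principle and then Lemma~\ref{lem:growth} with $k=\infty$ give
\[
\E\bigl[Z_t(x);|\cK_{r_i}|<k_i\bigr]
\leq\chi_t\,\E\bigl[|\cK_t|;|\cK_{r_i}|<k_i\bigr]
\leq\chi_t(1+e^{-r_i}\chi_t)\,T(k_i)\preceq e^{-\ell}\chi_t^2,
\]
where we used $e^{-r_i}\chi_t\geq1$. The same holds with $0$ and $x$ exchanged,
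so $\E[Z_t(x);D_i]\preceq e^{-\ell}\chi_t^2$.

If $D_i$ fails and $t\geq r_i+1$, the interval $[r_i,r_i+1]$ contributes at
least $w_{r_i+1}k_i^2$ to $I_t$. Since $w_{s_i}k_i^2\geq c$, this is at least a
constant $c_\ell>0$ that does not depend on $i$. These intervals do not overlap.
Hence, for each $m\geq1$ and $t\geq r_m+1$,
\[
1\leq\frac{I_t}{mc_\ell}+\frac1m\sum_{i=1}^m\one_{D_i}.
\]
Multiply by $Z_t(x)$, take expectations, and apply Lemma~\ref{lem:mecke}:
\[
\limsup_{t\to\infty}\frac{\E Z_t(x)}{\chi_t^2}\preceq\frac1{mc_\ell}+e^{-\ell}.
\]
Letting $m\to\infty$ and then $\ell\to\infty$ shows that
$\E Z_t(x)/\chi_t^2\to0$. This ratio is at most $1$ and $J$ is summable, so
Lemma~\ref{lem:pivotal} and dominated convergence give $V\to0$. Thus $g\to0$, a
contradiction.
\end{proof}

\subsection{The logarithmic correction}

Proposition~\ref{prop:hydro} now applies, and it remains to find $\xi$. We first
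bound the fluctuations $\bar S_p=S_p-\E S_p$.

\begin{lemma}\label{lem:fourth}
$\E\bar S_p^4\preceq(\E S_{2p})^2$ for every $p\geq1$.
\end{lemma}

\begin{proof}
Given that $A$ is a cluster, the removal principle shows that $S_p-|A|^p$ is
stochastically dominated by the unconditioned $S_p$. The cube is increasing and
$\E(\bar S_p+a)^3=\E\bar S_p^3+3a\Var S_p+a^3$. Therefore
\[
\E[S_p\bar S_p^3]
\leq\E\sum_A|A|^p\bigl(\E\bar S_p^3+3|A|^p\Var S_p+|A|^{3p}\bigr).
\]
This rearranges to $\E\bar S_p^4\leq3\,\E S_{2p}\Var S_p+\E S_{4p}$. Now apply
Lemmas~\ref{lem:pairs} and \ref{lem:holder}.
\end{proof}

Let $\nu=N\chi/\xi^2$. Then $\nu g=e^{-t}\chi\to1$, so $\nu\to\infty$. For
$p\geq2$, Proposition~\ref{prop:hydro} and Lemma~\ref{lem:fourth} give
\begin{equation}\label{eq:sizes}
\E S_p\sim(2p-5)!!\,\nu\xi^p\qquad\text{and}\qquad
(\E\bar S_p^4)^{1/4}\preceq\nu^{1/2}\xi^p.
\end{equation}
By H\"older's inequality it follows that $\Cov(S_p,S_q)=O(\nu\xi^{p+q})$ and
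\begin{equation}\label{eq:linear}
\Cov(S_p,S_qS_r)=\E S_q\Cov(S_p,S_r)+\E S_r\Cov(S_p,S_q)+O(\nu^{3/2}\xi^{p+q+r})
\end{equation}
for $p,q,r\geq2$, the error being exactly $\E[\bar S_p\bar S_q\bar S_r]$.

A merger of clusters of sizes $a$ and $b$ has rate $wab$. It increases $S_2$ by
$2ab$ and $S_3$ by $3ab(a+b)$. So the generator $\cL$ of the coalescent
satisfies
\begin{equation}\label{eq:L}
\cL S_2=w(S_2^2-S_4)\qquad\text{and}\qquad\cL S_3=3w(S_2S_3-S_5).
\end{equation}

\begin{lemma}\label{lem:cov}
$\Var S_2\sim2\nu\xi^4$ and $\Cov(S_2,S_3)\sim12\nu\xi^5$.
\end{lemma}

\begin{proof}
Let $Q_2=\Var S_2/(\nu\xi^4)$ and $Q_3=\Cov(S_2,S_3)/(\nu\xi^5)$, both of which
are bounded. They are also continuous. Indeed, at each time $t_n$ the block
$\Lambda$ is replaced by $L^d$ independent copies of itself, which multiplies
the numerators and the denominators by $L^d$.

For any finite Markov chain,
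\[
\tfrac d{dt}\Cov(F,G)=\Cov(\cL F,G)+\Cov(F,\cL G)+\E\,\Gamma(F,G),
\]
where $\Gamma(F,G)$ is the sum over possible jumps of the rate times the product
of the increments of $F$ and $G$. Here $\Gamma(S_2,S_2)=2w(S_3^2-S_6)$ and
$\Gamma(S_2,S_3)=6w(S_3S_4-S_7)$. Using \eqref{eq:sizes}--\eqref{eq:L}, we
obtain
\begin{align*}
\tfrac d{dt}\Var S_2
&=w\bigl[2\Cov(S_2,S_2^2-S_4)+2\E(S_3^2-S_6)\bigr]\\
&=w\nu^2\xi^6\bigl(4Q_2+2+o(1)\bigr),\\
\tfrac d{dt}\Cov(S_2,S_3)
&=w\bigl[\Cov(S_3,S_2^2-S_4)+3\Cov(S_2,S_2S_3-S_5)+6\E(S_3S_4-S_7)\bigr]\\
&=w\nu^2\xi^7\bigl(5Q_3+3Q_2+18+o(1)\bigr).
\end{align*}
Now $w\nu\xi^2\to1$, and the logarithmic derivatives of $\nu\xi^4=N\chi\xi^2$
and $\nu\xi^5=N\chi\xi^3$ tend to $5$ and $7$. Hence
\[
Q_2'=-Q_2+2+o(1)\qquad\text{and}\qquad Q_3'=-2Q_3+3Q_2+18+o(1).
\]
By \eqref{eq:calc}, $Q_2\to2$ and then $Q_3\to12$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tail} and \ref{thm:moments} when $d=3\alpha$]
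Recall that $w\E S_2=e^{-t}\chi$. By \eqref{eq:L}, \eqref{eq:sizes} and
Lemma~\ref{lem:cov},
\begin{align*}
(\log\chi)'&=e^{-t}\chi+w\,\frac{\Var S_2-\E S_4}{\E S_2}
=e^{-t}\chi+(2-3+o(1))g,\\
(\log\mu_2)'&=3e^{-t}\chi+3w\,\frac{\Cov(S_2,S_3)-\E S_5}{\E S_3}
=3e^{-t}\chi+3(12-15+o(1))g.
\end{align*}
The terms $e^{-t}\chi$ cancel exactly in the logarithmic derivative of
$V=\mu_2/\chi^3$, leaving $(\log V)'\sim-6g$. By \eqref{eq:V},
\[
(V^{-2})'\sim12w\chi^4\sim12e^{3t}/N.
\]
Since $d=3\alpha$, the integral of the right side over $[t_{n-1},t_n]$ is
$4\lambda^3(1-L^{-d})$ for every $n$. Thus
\[
V_{t_n}^{-2}\sim4\lambda^3(1-L^{-d})\,n\qquad\text{and}\qquad
\xi_{t_n}=V_{t_n}\chi_{t_n}^2\sim
\frac12\sqrt{\frac\lambda{1-L^{-d}}}\;n^{-1/2}L^{2\alpha n}.
\]
The moment asymptotics follow from Proposition~\ref{prop:hydro}. For large $t$
we also have $\xi_t\asymp t^{-1/2}e^{2t}$, so $k=\xi_t/2$ implies
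$e^t\asymp k^{1/2}(\log k)^{1/4}$. The tail estimate for large $k$ follows from
\eqref{eq:recipe}, and for bounded $k$ it is trivial.
\end{proof}

\section{Closing remarks}\label{sec:closing}

The proofs are complete. We end by noting that the reference to \cite{Htwo} can
be dropped in favour of the classical fact that $\E_\beta|K|<\infty$ if and only
if $\beta<\beta_c$ \cite{AN,AB,DT}. This contains the first half of
\eqref{eq:input}. Here is a proof of the second half. Its first step is the
renormalization argument of \cite[Section 2.1]{Htwo}. Its second step uses only
\eqref{eq:L} and Lemmas~\ref{lem:pairs} and \ref{lem:holder}, none of which
depends on \eqref{eq:input}.

\medskip\noindent\textbf{Large clusters are unlikely.}
Let $X_n$ be the size of the largest cluster in $\Lambda_n$ formed by edges of
scale at most $n$, and put $\rho=L^{(d+\alpha)/2}<L^d$. Given $0<c<1/2$, choose
$j$ so that a $\mathrm{Binomial}(L^{dj},c)$ variable is at least $\rho^j$ with
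probability at least $3/4$. Then choose $R$ so that
$L^{2dj}\exp(-\frac12\beta_cR^2\rho^{-2j})\leq1/4$.

Suppose that $\beta\geq\beta_c/2$ and $\P_\beta(X_n\geq R\rho^n)>c$. With
probability at least $1/2$, there are at least $\rho^j$ of the $n$-blocks in
$\Lambda_{n+j}$ that contain a cluster of size at least $R\rho^n$, and one such
cluster from each of them is joined to all the others by edges of scale $n+j$.
So the supposition holds for $n+j$ as well. It follows that
$\E_\beta|K|\geq L^{-dn}\E_\beta X_n^2\geq cR^2L^{\alpha n}$ for infinitely many
$n$, which forces $\beta\geq\beta_c$. Letting $\beta\uparrow\beta_c$, we
conclude that
\begin{equation}\label{eq:max}
\P(X_n\geq R\rho^n)\leq c\qquad\text{for all }n.
\end{equation}

\noindent\textbf{The mean cannot blow up.}
Let $U=e^{-t}\chi=w\E S_2$. At any time when $\E S_4\leq\frac12(\E S_2)^2$,
equation \eqref{eq:L} gives $U'\geq U^2/2-U$. At any other time, the clusters
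with $|A|^2>\frac14\E S_2$ contribute at least $\frac14(\E S_2)^2$ to $\E S_4$.
Moreover $\E S_4^2\leq(\E S_4)^2+\E S_8\preceq(\E S_2)^4$, with a universal
constant. By Cauchy--Schwarz, such a cluster then exists with probability
greater than a universal $c\in(0,1/2)$. So \eqref{eq:max} gives
$\E S_2\leq4R^2\rho^{2n(t)}$, and hence $U\leq U_0$ for a constant $U_0$.

If $U$ ever exceeded $\max\{U_0,4\}$, it would therefore satisfy $U'\geq U^2/4$
from then on and become infinite in finite time. This is impossible because
$\chi\leq N$. Thus $U$ is bounded, which is the second half of \eqref{eq:input}.

\end{document}
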